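# The smallest generator of a quintic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(K)$ be the least Mahler measure of a generator of a number field $K$. We prove that $M(K)$ has order of magnitude $|\Delta_K|^{1/4}$ for all quintic fields outside a set of arbitrarily small density. The generators of $K$ are governed by the rational points of a del Pezzo surface of degree five, and we determine the typical height of the smallest such point.

**Contents**

0. Preliminaries
1. Generators and points of the del Pezzo surface
2. The lattices attached to one point
3. Non-existence of points of small height
4. Existence of points of the critical height
5. The lattice attached to two points
6. Three-dimensional spaces through two points
7. Proof of the Key-lemma
8. Proof of the Main Theorem

## Introduction

Let $K$ be a number field of degree $n$ and discriminant $\Delta_K$. Denote by $M(K)$ the least Mahler measure of an integer polynomial of degree $n$ defining $K$. Thus $\delta(K)=M(K)^{1/n}$ is the least Weil height of a generator. Ruppert [18] asked how large it is in terms of $\Delta_K$. One always has $M(K)\gg|\Delta_K|^{1/(2n-2)}$, and $M(K)\le|\Delta_K|^{1/2}$ if $K$ has a real place (see [18] and [22]). Vaaler and Widmer [23] raised the problem of the distribution and the cluster points of $\log\delta(K)/\log|\Delta_K|$.

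For cubic fields the typical behaviour is classical. The ring of integers is given by a binary cubic form, and the count of reduced forms by Davenport and Heilbronn [7] shows that $M(K)$ is usually of order $|\Delta_K|^{1/4}$.

In degree five the known methods leave a gap. Comparing the number of polynomials with the number of fields, as in [23], gives $M(K)>|\Delta_K|^{1/6-\varepsilon}$ for almost all $K$. In the other direction, Bhargava and Vemulapalli [4] build defining polynomials from short vectors of ideals, among them the inverse different. For a quintic field of typical shape, two short vectors of trace zero in that ideal give the exponent $3/8$. (For fields ordered by their smallest polynomial instead of their discriminant, see [1].) We close this gap.

**Main Theorem.** *For every $\varepsilon>0$ there is $C$ such that, for large $X$, all but a proportion $\varepsilon$ of the quintic fields with $|\Delta_K|<X$ satisfy*
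$$C^{-1}|\Delta_K|^{1/4}\le M(K)\le C\,|\Delta_K|^{1/4}.$$
*In particular, $\log\delta(K)/\log|\Delta_K|$ tends to $1/20$ along a set of quintic fields of density one.*

The exponent is the arithmetic counterpart of the degree, about $g/2$, of the smallest second pencil on a general pentagonal curve of genus $g$.

By Bhargava [2], a quintic ring comes from a quadruple $A$ of alternating forms in five variables. The planes isotropic for $A$ form a quintic del Pezzo surface $S_A\subset{\rm Gr}(2,5)$, which always has rational points (see [20]). We deduce the Main Theorem from the following result.

**Theorem.** *For every $\varepsilon>0$ there is $C$ such that, for large $T$ and all but a proportion $\varepsilon$ of the integral $A$ with coefficients bounded by $T$, the least Plücker height of a point of $S_A(\mathbb Q)$ lies between $C^{-1}T^4$ and $CT^4$.*

Section 1 compares generators and points. Sections 2–4 compute two moments of the number of points, following the scheme used for hypersurfaces by Le Boudec [16] and by Browning, Le Boudec and Sawin [5]. Here, however, the forms vanishing at two points of height $T^4$ make up a lattice of rank $8$ and covolume about $T^8$. Its vectors of length $T$ therefore cannot be counted by a volume.

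As in the work of Eskin, Margulis and Mozes [10], we separate an equidistribution statement from an estimate in the cusp. The latter is the Key-lemma 4.4. It is proved in Sections 5–7, mainly by attaching to a lattice in the cusp an order in an algebra $\mathbb Q^2\times k$, with $k$ cubic, and counting these orders.

## 0. Preliminaries

Let $\mathcal V$ be the space of quadruples $A=(a_0,\dots,a_3)$ of alternating forms in five variables. It is acted on by $\mathcal G=({\rm GL}_4\times{\rm GL}_5)/\mathbb G_m$, and has a discriminant $\Delta$ of degree $40$. Let $\Sigma_A\subset\mathbb P^3$ be the scheme cut out by the five Pfaffians of $A(t)=\sum t_ia_i$.

**Theorem 0.1.**

*i) ([25]) In characteristic zero, $\Delta(A)\ne0$ if and only if $\Sigma_A$ is the spectrum of a quintic étale algebra $K_A$. Each isomorphism $K_A\cong K_{A'}$ comes from a unique element of $\mathcal G$.*

*ii) ([2], [6], [15]) Over $\mathbb Z$ or $\mathbb Z_p$, such an $A$ determines an order $R_A\subset K_A$ of discriminant $\Delta(A)$, and every order occurs. If $\Sigma_A$ is finite over $\mathbb Z_p$, then it equals ${\rm Spec}\,R_A$ and is Gorenstein, and isomorphisms between such schemes come from $\mathcal G(\mathbb Z_p)$. This is the case when $R_A$ is maximal.*

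*iii) ([3]) Call $A$ generic if $K_A$ is a field with Galois group $S_5$. Let $\mathcal F$ be a standard fundamental domain for ${\rm GL}_4(\mathbb Z)\times{\rm SL}_5(\mathbb Z)$ on $\{0<|\Delta|<1\}\subset\mathcal V(\mathbb R)$. The number of generic integral points of $T\mathcal F$ is asymptotic to ${\rm vol}(\mathcal F)T^{40}$. There are $\asymp X$ quintic fields with $|\Delta_K|<X$, and almost all of them have group $S_5$.*

**Remark 0.2.** If $\Delta(A)\neq0$, then $S_A={\rm Gr}(2,5)\cap\mathbb P(\ker A)$ is geometrically a general linear section. So the intersection is transversal, and $S_A$ is an anticanonical quintic del Pezzo surface. The stabilizer $S_5$ of $A$ is its automorphism group. It acts irreducibly on $\ker A$, and it fixes only the multiples of the canonical class (see [9], 8.5, and [20]).

Hence, for generic $A$, every curve on $S_A$ defined over $\mathbb Q$ has degree divisible by $5$. In particular, rational hyperplane sections are reduced, and a rational $\mathbb P^3\subset\mathbb P(\ker A)$ meets $S_A$ in a finite scheme, of length five.

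The $b$-function of $\Delta$, found by Ozeki and Yano (see the tables in [13]), has largest root $-2/3$. So the log canonical threshold of $\Delta$ is at least $2/3$ ([14], 10.6). Resolution of singularities and Denef's formula ([8], 3.1) then give:

**Lemma 0.3.** *For $s<2/3$ the function $|\Delta|^{-s}$ is locally integrable on $\mathcal V(\mathbb R)$, and $\int_{\mathcal V(\mathbb Z_p)}|\Delta|_p^{-s}$ is bounded independently of $p$.*

**Notation.** We write $|\Lambda|$ for the covolume of a Euclidean lattice, and give quotients the quotient norm. A lattice is *$\kappa$-balanced* if the ratios of its successive minima are at most $\kappa$. We use three standard facts on a lattice of rank $n$ with minima $\lambda_i$.

- It has $\ll\prod(1+R/\lambda_i)$ vectors of length at most $R$, and the minima of its dual are $\asymp1/\lambda_i$.
- If $\lambda_n\ll R$, it has $\gg R^n/|\Lambda|$ primitive vectors of length $O(R)$ outside any hypersurface of bounded degree.
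- If all $\lambda_i\asymp\lambda$, it has $\ll(Y/\lambda^5)^n$ primitive sublattices of rank five and covolume at most $Y$ (Schmidt [19]).

For a group $G$ without characters, $[G]=G(\mathbb A)/G(\mathbb Q)$ carries its invariant probability measure. The groups below are extensions of special linear groups by vector groups, so they have Tamagawa number one. *Siegel's formula* says that, for $r<n$, the mean over $[{\rm SL}_n]$ of the sum of a function over independent $r$-tuples in $\mathbb Q^n$ is its integral over $\mathbb A^{nr}$ (see [24]).

A point of $[{\rm SL}_5]$ gives a lattice $V$ of rank five and covolume one, and $\mathbb E$ denotes the mean over $V$. Put $L=\wedge^2V$. For $A\in(L^*)^4$ put $\Lambda_A=L\cap\ker A$.

Fix a compact set $\mathcal K\subset\mathcal V(\mathbb R)\setminus\{\Delta=0\}$. We say that $A$ is *in the window* if its real component lies in $T\mathcal K$. Implied constants may depend on $\mathcal K$ and $\varepsilon$, and $T\to\infty$.

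**Lemma 0.4.** *For continuous $\varphi$ supported in $\mathcal K$,*
$$T^{-40}\,\mathbb E\sum_{A\ \rm generic}\varphi(A/T)\longrightarrow\int\varphi .$$

*Proof.* Generic points have trivial stabilizers. So the mean is the sum, over the generic integral points of $T\mathcal F$, of $\Phi(A/T)$, where
$$\Phi(x)=\sum_{\gamma\in{\rm GL}_4(\mathbb Z)}\int_{{\rm SL}_5(\mathbb R)}\varphi(\gamma\gamma'x)\,d\gamma'$$
is bounded and continuous. These points equidistribute in compact parts of $\mathcal F$ by Hilbert irreducibility, and no mass escapes by 0.1 iii). The limit is $\int_{\mathcal F}\Phi=\int\varphi$; here we have rescaled so that $|\Delta|<1$ on $\mathcal K$. ⋄

**Lemma 0.5.** *Let $\ell:\mathbb Z^n\to\mathbb Z^r$ be surjective, with $r\ge6$ and coefficients $R^{O(1)}$. Choose four vectors at random in a box about $0$ with sides $\asymp R$. With probability $1-O(\kappa^{-1/2})-o(1)$ as $R\to\infty$, their images span a lattice of rank four and of index at most $\kappa$ in its saturation.*

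*Proof.* Choose the vectors one at a time, dividing by the saturation of the earlier images. It suffices to show, for $r\ge3$, that the content $q$ of $\ell(x)$ exceeds $\kappa$ with probability $O(\kappa^{-2})+o(1)$.

A given $q\le R$ divides $\ell(x)$ with probability $O(q^{-3})$. If $q>R$, there are a basis vector $x_j$ and a divisor $q'>R^{1/n}$ of $q$ such that $\ell(x_j)$ is primitive modulo $q'$. This $q'$ divides $\ell(x)\wedge\ell(x_j)$, which does not involve the $j$-th coordinate of $x$ and vanishes with probability $O(1/R)$. Given the other coordinates, there are thus $R^\varepsilon$ choices of $q'$, and each fixes the $j$-th coordinate modulo $q'$. ⋄

## 1. Generators and points of the del Pezzo surface

A rational point of ${\rm Gr}(2,V)$ is given, up to sign, by a primitive decomposable $\pi\in L$, and its height is $|\pi|$. Let $U\subset V$ be the corresponding primitive plane and put $Q=V/U$. Then $|U|=|\pi|=|Q|^{-1}$.

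Let $\pi\in S_A$, let $u\in U$, and let $w_0,w_1,w_2$ be an oriented basis of $Q$. The signed maximal minors of the matrix $(a_i(u,w_j))$ form a vector $t(u)$, and $u$ lies in the kernel of $A(t(u))$. So the vector of Pfaffians of $A(t(u))$ equals $f(u)\,u$, where $f$ is an integral binary quintic on $U$, of degree $8$ in $A$. In the window $|t(u)|\ll T^3|u|^3/|\pi|$, hence
$$|f(u)|\ll T^8|u|^5/|\pi|^2.\tag{1}$$

**Example 1.1.** Take $V=\mathbb Z^2\oplus\mathbb Z^3$ and $u=(x,y)$. Put $A(t)(u,w_j)=xt_{j+1}-yt_j$, and let the entries of $A(t)$ on $\mathbb Z^3$ be linear forms $L_0,L_1,L_2$. Then $t(u)=\pm(x^3,x^2y,xy^2,y^3)$ and $f=\pm\sum x^{2-j}y^jL_j(t(u))$.

Thus every quintic $g$ is the form $f$ of some quadruple $A_g$. Three Pfaffians of $A_g$ define the twisted cubic, and the other two restrict to $\pm xg$ and $\pm yg$. So $\Sigma_{A_g}=\{g=0\}$. Over an algebraically closed field a general pair $(A,\pi)$ is of this type, since a general $2\times3$ matrix of linear forms defines a twisted cubic.

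For a quintic $g=l_1\cdots l_5$ with ordered factors, put
$$J(g)=\Big(\prod_{i\bmod5}\det(l_{\sigma(i)},l_{\sigma(i+1)})\Big)_{\sigma\in S_5}.$$
This depends only on $g$ and on the order of its roots. Moreover $\|J(g)\|\ll M(g)^2$, where $M$ is the Mahler measure.

By transversality, each of the five forms of rank two in the span of $A$ has exactly one line of $U$ in its kernel. These lines are the roots of $f$: this is clear in 1.1 and follows in general by continuity. So an ordering of $\Sigma_A$ orders the roots of $f$.

**Lemma 1.2.** *There is an injective linear map $j_A$ on $\ker A\otimes\mathbb C$ with $J(f)=j_A(\pi)$. In the window, $\|j_A(\pi)\|\asymp T^{16}|\pi|$.*

*Proof.* Multiplying a basis of $U$ by $\lambda$ multiplies $\pi$ by $\lambda^2$ and the coefficients of $f$ by $\lambda$. So the components of $J(f)$ are sections of $\mathcal O(1)$ on $S_A$, that is, linear forms. They are not all zero by 1.1. Their common kernel is stable under $S_5$, so it is zero by 0.2. The estimate follows from homogeneity and compactness. ⋄

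**Proposition 1.3.** *Let $A$ be generic and in the window, and put $K=K_A$.*

*i) If $\pi\in S_A(\mathbb Q)$ and $U$ is $\kappa$-balanced, then $M(K)\ll_\kappa T^8|\pi|^{1/2}$.*

*ii) If $R_A=\mathcal O_K$, then $S_A$ has a rational point of height $\ll M(K)^2/T^{16}$.*

*Proof.* i) Since $J(f)\ne0$, the roots of $f$ are not all equal. They are conjugate and one of them is defined over $K$, so it generates $K$. Now apply (1) in a reduced basis of $U$.

ii) Let $g$ be a primitive form defining $K$, with $M(g)=M(K)$. By 0.1 i), $A_g$ and $A$ are rationally equivalent. So $J(g)=j_A(\pi)$ for a non-zero decomposable $\pi\in\Lambda_A\otimes\mathbb Q$. By 1.2 it remains to bound the denominator of $\pi$.

Let $\mathcal O_p=\mathcal O_K\otimes\mathbb Z_p$. Up to a unit, $g=N(\alpha x+\beta y)$ with $\alpha,\beta\in\mathcal O_p$. Consider the polynomial map of degree $10$
$$\Psi:\mathcal O_p^2\to\Lambda_A\otimes\mathbb Q_p,\qquad(\alpha,\beta)\mapsto j_A^{-1}J\big(N(\alpha x+\beta y)\big).$$
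Write ${\rm disc}\,N(\alpha x+\beta y)=\iota(\alpha,\beta)^2\Delta_K$. The form $\iota$ has degree $20$. It is non-zero modulo $p$ for $p\ge5$, because $\mathcal O_p$ is then monogenic.

Where $\iota$ is a unit, the norm form cuts out ${\rm Spec}\,\mathcal O_p$, so $\Psi$ is integral there by 1.1 and 0.1 ii). Suppose that $p^m\Psi$ is primitive for some $m\ge1$. Then $\iota\,p^m\Psi$ is non-zero modulo $p$, has degree $30$, and vanishes on $\mathbb F_p^{10}$. This forces $p\le30$. For each such $p$ there are finitely many $\mathcal O_p$, so the denominator is bounded. ⋄

## 2. The lattices attached to one point

Let $\mathcal C$ be the cone of non-zero decomposable bivectors. It is the quotient of ${\rm SL}_5$ by $({\rm SL}_2\times{\rm SL}_3)\ltimes\mathbb G_a^6$. Unfolding turns $\mathbb E\sum_\pi$ into an integral over $\mathcal C(\mathbb A)$. The mean number of points of height at most $P$ is $\asymp P^5$. Given $\pi$, the shapes of $U$ and $Q$ are independent and Haar distributed, and the extension of $Q$ by $U$ is uniform.

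The lattice $\pi^\perp\subset L^*$ is dual to $L/\pi$, and we have an exact sequence
$$0\to U\otimes Q\to L/\pi\to\wedge^2Q\to0.$$
The first term is the tangent space of the Grassmannian at $\pi$.

**Lemma 2.1.** *Let $|\pi|=P$ and $m\le1$. Consider the vectors $\xi\in L/\pi$ with $|\xi|\le m$ whose image in $\wedge^2Q$ is a non-zero multiple of a primitive vector $x$ with $|x|\ge T^{-6}$. Given $\pi$, their mean number is $\ll Pm^9+m^5\log T$.*

*Proof.* Let $Q'\subset Q$ be the plane of $x$. Modulo the bivectors of $U+Q'$, the vector $\xi$ has a residue $r\in U\otimes(Q/Q')$ with $|r|\le m$. Changing the extension translates $\xi$ uniformly along $U\otimes Q'$. So the mean number of $\xi$ with given image and residue is $\ll m^4/|U\otimes Q'|=m^4/(P|x|)^2$.

By Siegel's formula for $U$ and $Q$, the terms with $r\ne0$ give $\ll m^9/|L/\pi|=Pm^9$. Each $x$ has $\ll m/|x|$ relevant multiples, so the terms with $r=0$ give $\ll m^5\int_{T^{-6}\le|x|\le m}|x|^{-3}dx$. ⋄

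**Definition.** Let $A$ be in the window. A point $\pi\in S_A(\mathbb Q)$ is *$\kappa$-admissible* if:

- (A1) $U$, $Q$ and $L/\pi$ are $\kappa$-balanced;
- (A2) the images of the $a_i$ in $(U\otimes Q)^*$ span a lattice of index at most $\kappa$ in its saturation;
- (A3) every sublattice of rank five of $\pi^\perp$ containing the $a_i$ has covolume at least $T^3$.

**Notation.** Except in Section 3, from now on $P=\psi T^4$, where $\psi$ and $\kappa$ are constants on which implied constants may depend. Fix a continuous non-zero function $\chi_\infty\ge0$ of $|\pi|$, supported in $[1/2,2]$. Let $\chi_p$ be the indicator of the primitive vectors. Put
$$N(A)=\sum_{\pi\ \rm admissible}\chi_\infty(\pi/P).$$
Define local densities $\tau_v$ by
$$\int\Phi\,\tau_v\,dA=\int_{\mathcal C(\mathbb Q_v)}\chi_v(\pi)\int_{(\pi^\perp)^4}\Phi,$$
with the Leray measure on $\pi^\perp$. Where $\Delta\ne0$, $\tau_v(A)$ is the integral of $\chi_v$ over the cone above $S_A(\mathbb Q_v)$. So it is continuous and positive there. Counting points of $\mathcal C$ modulo $p$ gives $\int_{\mathcal V(\mathbb Z_p)}\tau_p=1+O(p^{-2})$.

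**Proposition 2.2.** *Let $\Phi\ge0$ be continuous on $\mathcal V(\mathbb R)\times\mathcal V(\hat{\mathbb Z})$, supported above $\mathcal K$, and depending on finitely many places. Every limit point of $T^{-40}\,\mathbb E\sum_A\Phi(A/T)N(A)$ is at most $\psi\int\Phi\prod_v\tau_v$, and the difference tends to $0$ as $\kappa\to\infty$.*

*Proof.* As $\kappa\to\infty$, the lattices $U$ and $Q$ are balanced with probability tending to one. Then the non-zero vectors of $U\otimes Q$ have length $\gg P^{1/6}$. Apply 2.1 with $m$ a small multiple of $P^{-1/9}$. It shows that (A1) holds with probability tending to one.

For such $\pi$ the minima of $\pi^\perp$ are $\asymp T^{4/9}$. The sum over $A$ is then a Riemann sum with $\asymp T^{20}$ terms, which gives the stated integral. By 0.5, a proportion $O(\kappa^{-1/2})+o(1)$ of the terms violates (A2).

If (A2) holds and (A3) fails, then $A$ lies in a primitive lattice of rank five, of covolume $Y<T^3$ and with minima $\ll T$. For $Y$ in a dyadic range this accounts for $\ll(YT^{-20/9})^9(T^5/Y)^4=Y^5$ quadruples. The total is $O(T^{15})$. ⋄

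**Remark 2.3.** Let $\pi$ be admissible, with $|\pi|\asymp P$. Then $|\Lambda_A|\asymp T^4$ by (A2).

Let $\Lambda\subset\pi^\perp$ have rank five, contain the $a_i$ and satisfy $|\Lambda|\ll T^5$. *Then the hyperplane section of $S_A$ defined by $\Lambda$ is smooth at $\pi$.* Otherwise $\Lambda$ contains a non-zero $a\in(\wedge^2Q)^*$, and $|a|\gg P^{2/3}$ by (A1). By transversality, $a$ and the $a_i$ span a lattice of covolume $\gg T^4|a|$. By (A2), for a suitable choice of $a$ its index in $\Lambda$ is bounded. So $|\Lambda|\gg T^{20/3}$, a contradiction.

## 3. Non-existence of points of small height

**Theorem 3.1.** *Restrict $V$ to a fixed compact set of lattices, and let $\lambda\le1$. The mean number of generic $A$ in the window such that $S_A$ has a rational point of height at most $\lambda T^4$ is $\ll(\lambda+o(1))T^{40}$.*

*Proof.* Put $\delta=1/100$. By 0.5 we may assume $|\Lambda_A|\ge T^{4-\delta}$.

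We may also assume that the minima of $\Lambda_A$ are at most $T^{2/3+\delta}$. Otherwise, by duality, $A$ lies in a primitive lattice of rank five, of covolume $Y\ll T^{10/3-\delta}$ and with minima $\ll T$. Summing $Y^{10}(T^5/Y)^4$ over dyadic $Y$ gives $o(T^{40})$ such $A$.

Let $|\pi|\asymp P\le\lambda T^4$, and let $m_1\le\dots\le m_9$ be the minima of $L/\pi$. Let $j$ be the number of them below $c/T$, where $c$ is a small constant. The number of $A$ in the window vanishing at $\pi$ is
$$\ll(T^9/P)^4\prod_{i\le j}(Tm_i)^{-4}.\tag{2}$$

A vector of $L/\pi$ shorter than $c/T$ lies in $\Lambda_A/\pi$, because each $a_i$ takes on it an integral value less than one in size. This lattice has rank five, covolume $\gg T^{-\delta}$ and minima $\ll T^{2/3+\delta}$. Hence $j\le2$, and for $j=2$ the product in (2) is $\ll T^{16\delta}$.

If $j\ge1$, a shortest vector $\xi$ does not lie in $U\otimes Q$. Indeed, a tensor of rank one would give a rational line on $S_A$, against 0.2. A tensor of rank two would have $\xi\wedge\xi\ne0$, hence $|\xi|\gg1$. In the notation of 2.1 we also have $P|x|=|U+Q'|\gg1$. So that lemma applies, and the mean of the product in (2) over the relevant lattices is $O(1)$.

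There are $\ll P^5$ points $\pi$ on average, so they contribute $\ll T^{36}P$. Now sum over dyadic $P$. ⋄

## 4. Existence of points of the critical height

Let $\pi_1,\pi_2$ be distinct rational points of $S_A$, with $A$ generic. Their planes $U_1,U_2$ are transversal, since $S_A$ contains no rational line. Transversal pairs form one orbit of ${\rm SL}_5$, whose complement in $\mathcal C^2$ has codimension two. The stabilizer is
$$H=({\rm SL}_2\times{\rm SL}_2)\ltimes\mathbb G_a^4.$$
So the mean of a sum over such pairs unfolds to an integral over $\mathcal C(\mathbb A)^2$ of a mean over $[H]$. We call the latter the *conditional mean*.

**Notation.** A *pair* is a transversal pair of primitive points with $P/2\le|\pi_i|\le2P$. The *mass* of a set of pairs is their mean number divided by $T^{40}$. Let $\Pi$ be the saturation of $\mathbb Z\pi_1+\mathbb Z\pi_2$, and $W$ that of $U_1\oplus U_2$. Put
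$$D=|\Pi|,\qquad e=P^2/D,\qquad\Theta=P^2/|W|.$$
These depend only on the point of $\mathcal C(\mathbb A)^2$. Since $\pi_1\wedge\pi_1=0$, we have $1\ll e\ll\Theta$.

Let $\mu_1/T\le\dots\le\mu_8/T$ be the minima of $L/\Pi$. As $\prod\mu_i\asymp e$, the number of $A$ in the window vanishing on $\Pi$ is
$$\ll e^4\prod_i\max(1,\mu_i^{-1})^4.\tag{3}$$

**Lemma 4.1.** *The pairs with $e\ge x$ have mass $\ll x^{-5}$, and those with $\Theta\ge x$ have mass $\ll x^{-1/2}$. Moreover $\int_{\mathcal V(\mathbb Z_p)}\tau_p^2=1+O(p^{-2})$.*

*Proof.* Two points of the Grassmannian are congruent modulo $n$ with probability $\ll n^{-6}$. They are within real distance $\theta$ with probability $\ll\theta^6$. Since $e\asymp n/\theta$, the first bound follows on summing $n^{-6}\min(1,n/x)^6$.

A congruence modulo exactly $p^k$ multiplies the Leray measure of $(\Pi^\perp)^4$ by $p^{4k}$. This gives the last assertion.

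The coordinates of $\pi_1\wedge\pi_2\in\wedge^4V$ are the minors of the $3\times2$ matrix of $U_2\to V/U_1$. They vanish modulo $p^k$ with probability $\ll kp^{-2k}$, and a similar bound holds at the real place. So $\Theta^{1/2}$ is integrable. ⋄

Fix the standard pair. Then $H$ acts on $\Pi^\perp=(U_1^*\otimes U_2^*)\oplus U_1^*\oplus U_2^*$, and so embeds in ${\rm SL}_8$. The element ${\rm diag}(P^{1/2},\dots,P^{1/2},P^{-2})$ multiplies both $\pi_i$ by $P$. It acts on $\Pi^\perp$ as $P^{1/4}\gamma_P$, where $\gamma_P\in{\rm SL}_8(\mathbb R)$ is $P^{-5/4}$ on the first summand and $P^{5/4}$ on the other two.

**Proposition 4.2.** *As $P\to\infty$, every weak-$*$ limit of the translates by $\gamma_P$ of the measure of $[H]$ is either zero or the Haar measure of $[{\rm SL}_8]$.*

*Proof.* By strong approximation we may work in ${\rm SL}_8(\mathbb R)/\Gamma_0$, with $\Gamma_0$ a congruence subgroup. Since $H(\mathbb R)$ is generated by unipotent elements, a limit is zero or a probability measure (Mozes–Shah [17]).

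In the second case we use the theorem of Eskin, Mozes and Shah ([11], 1.7). It says that the limit is a translate of the homogeneous measure of a connected $\mathbb Q$-group $H'\supset H$. It also says that, along the sequence, $\gamma_P\in c_P\sigma_PH(\mathbb R)$, where $c_P$ is bounded, $\sigma_P\in\Gamma_0$ and $\sigma_PH\sigma_P^{-1}\subset H'$.

The three summands of $\Pi^\perp$ are inequivalent under ${\rm SL}_2^2$, and the Lie algebra of $\mathbb G_a^4$ maps the first onto the other two. So the only proper non-zero $H$-stable subspaces are $U_1^*$, $U_2^*$ and their sum, and $\gamma_P$ expands all three. If $E$ were a proper non-zero $H'$-stable subspace, both $E$ and $\sigma_P^{-1}E$ would be among them. The covolume of $\gamma_P\sigma_P^{-1}E$ would then equal that of $c_PE$, which is bounded. Hence $H'$ is absolutely irreducible.

A proper connected irreducible subgroup of ${\rm SL}_8(\mathbb C)$ preserves a non-degenerate bilinear form or a decomposition $\mathbb C^2\otimes\mathbb C^4$. The first would give an $H$-stable subspace of dimension six. In the second, the factor $\mathbb C^2$ is either trivial or one of the $U_i$ as a representation of ${\rm SL}_2^2$. If it is trivial, all multiplicities are even. If it is $U_1$, the presence of $U_2$ forces that of ${\rm Sym}^2U_1\otimes U_2$. Both conclusions are false, so $H'={\rm SL}_8$. ⋄

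**Theorem 4.3.** *Let $0\le\varphi\le1$ be continuous and supported in $\mathcal K$, and let $\varepsilon>0$. There are $\psi$ and $\kappa$ such that, for large $T$,*
$$\mathbb E\sum_{A\ {\rm generic},\ N(A)=0}\varphi(A/T)\le\varepsilon T^{40}.$$

*Proof.* Take a finite set $\mathcal S$ containing all primes up to a large bound. Choose a compact open subset of $\prod_{p\in\mathcal S}\mathcal V(\mathbb Z_p)$, of measure close to one, on which $\Delta\ne0$ and on which the Frobenius classes include a transposition and a five-cycle. Its rational points are generic.

Let $\Phi$ be the product of its indicator and $\varphi$, and put $\tau=\tau_\infty\prod_{p\in\mathcal S}\tau_p$. The numbers $n_r=\prod_{p\notin\mathcal S}\int\tau_p^r$, for $r=1,2$, are close to one. By 2.2, for large $\kappa$ and $T$, the quantity $T^{-40}\,\mathbb E\sum\Phi N/\tau$ is close to $\psi n_1\int\Phi$. We claim that
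$$\limsup T^{-40}\,\mathbb E\sum\Phi N^2/\tau^2\le\psi^2n_2\int\Phi+O(\psi),\tag{4}$$
with a constant independent of $\psi$ and $\kappa$.

The terms with $\pi_2=\pm\pi_1$ give $O(\psi)$ by 2.2. By the Key-lemma below, we may restrict the other terms to $e\le s$ and $\mu_1\ge1/s$, and then let $s\to\infty$.

For these terms drop admissibility, and fix the rescaled point of $\mathcal C(\mathbb A)^2$. The lattice $\Pi^\perp/T$ stays in a compact set, and the number of $A$ is bounded by (3). By 4.2 and Siegel's formula for independent quadruples, the upper limit of the conditional mean is at most $\psi^{-8}$ times the Leray integral of $\Phi/\tau^2$ over $(\Pi^\perp)^4(\mathbb A)$.

Rescaling contributes the factor $P^{10}=\psi^{10}T^{40}$. By dominated convergence and Fubini's theorem, the total is at most $\psi^2\int\Phi\tau^{-2}\prod_v\tau_v^2$. This proves (4).

By the Cauchy–Schwarz inequality, $T^{-40}\,\mathbb E\sum_{N(A)>0}\Phi$ is eventually at least $\int\varphi-\varepsilon/2$, if $\mathcal S$, $\psi$ and $\kappa$ are chosen large in this order. We conclude by 0.4. ⋄

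It remains to establish the following statement, to which the next three sections are devoted.

**Key-lemma 4.4.** *There is $\eta>0$ with the following property. Consider the triples $(A,\pi_1,\pi_2)$ in which $A$ is generic and in the window, $(\pi_1,\pi_2)$ is a pair of admissible points of $S_A$, and $e>s$ or $\mu_1<1/s$. Their mean number is $\ll T^{40}(s^{-\eta}+T^{-\eta})$.*

## 5. The lattice attached to two points

Choose $v_5$ with $V=W\oplus\mathbb Zv_5$. Modulo $\Pi_{\mathbb Q}$, a bivector can be written as
$$\xi=C+b\wedge v_5,\qquad C\in(U_1\otimes U_2)_{\mathbb Q},\quad b=b_1+b_2,\quad b_i\in(U_i)_{\mathbb Q}.$$
An element $w$ of $\mathbb G_a^4\subset H$ adds $b\wedge w$ to $C$.

Identify $\wedge^4V$ with $V^*$. For a basis $\pi,\pi'$ of $\Pi$ put
$$F(\xi)=\xi(\pi\wedge\xi,\ \pi'\wedge\xi).$$
Expanding shows that $F$ is a non-zero constant multiple of $C\wedge b_1\wedge b_2$. So it is an integral cubic form on $L/\Pi$, and
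$$|F(\xi)|\ll D|\xi|^3.\tag{5}$$

**Definition.** A vector $\xi$ with $b\ne0$ is *ordinary* if $F(\xi)\ne0$. It is *tangent* if $b_1=0$ or $b_2=0$. Otherwise it is *secant*.

A secant vector has $C\in b\wedge W_{\mathbb Q}$, so it is $H$-equivalent to $b\wedge v_5$. The plane $\langle\Pi,\xi\rangle$ then meets the Grassmannian in $\pi_1$, $\pi_2$ and exactly one more point.

**Lemma 5.1.** *Let $A$ be generic and let $\pi_1,\pi_2\in S_A$ be a pair with $U_1,U_2$ balanced.*

*i) Every non-zero $\xi\in\Lambda_A/\Pi$ has $b\ne0$. If it is tangent, then $C\notin b\wedge W_{\mathbb Q}$ and $|\xi|\gg1/T$.*

*ii) The form $F$ does not vanish identically on a plane of $\Lambda_A/\Pi$ that contains a non-tangent vector.*

*Proof.* i) If $b=0$, the plane $\langle\Pi,\xi\rangle$ lies in $\mathbb P(\wedge^2W)$ and contains a conic of $S_A$, against 0.2.

Suppose that $b_2=0$, and write $C\wedge b_1=\pi_1\wedge v$ with $v\in(U_2)_{\mathbb Q}$. If $v=0$, then $\xi\equiv b_1\wedge(w+v_5)$ for some $w$. This bivector spans with $\pi_1$ a rational line on $S_A$. So $v\ne0$.

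The contraction of $\pi_2$ with $\xi\wedge\xi$ is a non-zero multiple of $v$. It lies in $U_2$, and it does not depend on the lift of $\xi$. Hence $P^{1/2}\ll P|\xi|^2$.

ii) Otherwise the plane has infinitely many secant directions, and the corresponding $\mathbb P^3$ has infinite intersection with $S_A$. ⋄

**Lemma 5.2.** *The conditional mean number of ordinary vectors of length at most $x/T$ is $\ll x^8/e$.*

*Proof.* Put $m=x/T$, and let $E$ be the image of $\wedge^2W$ in $L/\Pi$. Fix $b$ with $b_1,b_2\ne0$. The vectors above $b$ lie on equally spaced hyperplanes $F={\rm const}$, one of which is $F=0$. The group $\mathbb G_a^4$ translates them uniformly along these hyperplanes. So those with $F\ne0$ and length at most $m$ have mean number $\ll m^4/|E|$.

Now sum over $b$, using Siegel's formula for both factors ${\rm SL}_2$. The result is $\ll m^8/|L/\Pi|=Dm^8$. ⋄

## 6. Three-dimensional spaces through two points

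A primitive sublattice $\Gamma\subset L$ of rank four is a quadruple of alternating forms on $V^*$, up to ${\rm GL}_4(\mathbb Z)$. Its scheme $\Sigma_\Gamma$ is $\mathbb P(\Gamma)\cap{\rm Gr}(2,V)$. We call $\Gamma$ *étale* if $\Delta(\Gamma)\ne0$.

If $\Gamma$ is étale and contains $\Pi$, its algebra is $\mathbb Q^2\times k$ with $k$ cubic. Projection from $\Pi$ sends the three remaining points to the three roots of $F$ on $\Gamma/\Pi$. So ${\rm disc}\,F$ is $\Delta_k$ times a non-zero square, and by (5)
$$|{\rm disc}\,F|\ll D^4|\Gamma/\Pi|^6.\tag{6}$$

Put $t=0.34$. Write $\Delta(\Gamma)=I^2\Delta_k$, and call $I$ the *index* of $\Gamma$.

**Lemma 6.1.** *i) An étale orbit contributes $\ll(Y^{10}/|\Delta|)^t$ to the mean number of $\Gamma$ with $|\Gamma|\le Y$. It contributes nothing unless $|\Delta|\ll Y^{10}$.*

*ii) For given $k$, the number of orbits of index $I$ is at most $a(I)$, where $a$ is multiplicative and $a(p^n)\ll p^{t(2n+v)}$, with $v=v_p(\Delta_k)$. Moreover $a(p)\ll1$ and $a(p^2)\ll p$. If $v=0$, then $a(p^2)\ll1$ and $a(p^3)\ll p$.*

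*iii) If $v=0$ and $p$ is large, the local orbits of index $p$ have $\Sigma_\Gamma$ finite over $\mathbb Z_p$. It is obtained from the maximal order by identifying two geometric points of the special fibre.*

*Proof.* i) On an open orbit, $|\Delta|^{-1}dx$ is a Haar measure of ${\rm GL}_4\times{\rm SL}_5$. Integrate $\exp(-|x|^2)|\Delta(x)|^{t-1}$ first along ${\rm GL}_4(\mathbb R)$. By 0.3 we get
$$|\Delta(\Gamma)|^t\int_{{\rm SL}_5(\mathbb R)}|\gamma\Gamma|^{-10t}d\gamma\ll1,$$
which gives the first claim. The second follows from homogeneity.

ii) and iii) Fix a quadruple $A_0$ for the maximal order. Let $a(p^n)$ count the $\gamma\in\mathcal G(\mathbb Z_p)\backslash\mathcal G(\mathbb Q_p)$ for which $\gamma A_0$ is integral of index $p^n$. As $\mathcal G$ has class number one, the product of these numbers bounds the number of global orbits. The integral quadruples with this algebra and index have measure $\asymp a(p^n)p^{-2n-v}$, so 0.3 gives the first bound. For the rest we may take $p$ large, so that $v\le2$.

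*Orbits with $\Sigma$ finite.* By 0.1 ii) we need only count orders. A maximal subring of an order $R$ identifies two closed points, or shrinks a residue field, or kills a tangent direction of $R/pR$. So there are $O(1+p^{d-1})$ of them, where $d$ is the largest embedding dimension of $R/pR$.

For the maximal order $d\le1$. An order of index $p$ has a node or a cusp, so $d\le2$. If $v=0$, an order of index $p^n$ has $d\le n$, because the nilradical of $R/pR$ has dimension at most $n$. The stated bounds follow for these orbits.

*Orbits with $\Sigma$ infinite modulo $p$.* Dependent quadruples have codimension $7$. For the others, $\Sigma$ is cut out by quadrics. So it contains a line, a conic or a twisted cubic, or its equations span a pencil of coprime quadrics. In the last case the linear relations $A(t)\cdot{\rm Pf}=0$ kill two columns of $A(t)$, and hence all the Pfaffians, which is absurd.

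Smooth rational curves of degree $d$ in the Grassmannian have $5d+3$ parameters. So lines, conics and twisted cubics give loci of codimension at least $4$, $5$ and $6$, and the first locus is irreducible.

The order $\mathbb Z_p^2\times(\mathbb Z_p+p\mathbb Z_p^3)$ is not Gorenstein. It has $v_p(\Delta)=4$, and its orbit has measure $\asymp p^{-4}$. Therefore $\Delta$ has multiplicity at most four along the first locus. So the quadruples with infinite reduction have measure $O(p^{-4})$, and those among them with $v_p(\Delta)\ge5$ have measure $O(p^{-5})$. This gives the remaining bounds. It also excludes index $p$ when $v=0$. ⋄

There are $O(Z)$ cubic algebras with $|\Delta_k|\le Z$, and ii) gives $\sum_{I\le x}a(I)\ll x^{1+\varepsilon}|\Delta_k|^\varepsilon$. Since $2t<1$, we obtain:

**Corollary 6.2.** *The mean number of étale $\Gamma$ with two rational points, $|\Gamma|\le Y$ and $|\Delta_k|\le Z$ is $\ll Y^{5+\varepsilon}Z^{1/2+\varepsilon}$.*

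In the next two statements $e$ lies in a given dyadic range.

**Corollary 6.3.** *Let $x\le T$. The pairs with $L/\pi_1$ balanced that have a secant vector of length at most $x/T$ have mass $\ll e^{-5}T^{-5+\varepsilon}x^5$.*

*Proof.* Let $\xi$ be primitive and secant, with $|\xi|\asymp m$. The minima of $L/\langle\Pi,\xi\rangle$ are $O(1)$. A general $\mathbb P^3$ through the three points of $\langle\Pi,\xi\rangle$ is étale, since all such triples are geometrically equivalent. So there are $\gg Dm$ étale lattices $\Gamma=\langle\Pi,\xi,\xi'\rangle$ with $|\xi'|\ll1$.

Each has $|\Gamma|\ll Dm$. On it $F$ is a coordinate times a quadratic form of discriminant $\ll D^2m^2$, by (5). So $|\Delta_k|\ll D^2m^2$. By 6.2 the mean number of such pairs is $\ll T^\varepsilon(Dm)^5$. Now sum over dyadic $m$. ⋄

We also need to remove the factor $T^\varepsilon$ from 6.2.

**Proposition 6.4.** *Let $\mu\le1$. Count each pair as often as there are étale $\Gamma\supset\Pi$ such that $|\Gamma/\Pi|\le y/T^2$ and the minima of $\Gamma/\Pi$ are $\gg\mu/T$ and $\ll1/(\mu T)$. The resulting mass is $\ll(e/\mu)^\varepsilon e^{-7}y^8$.*

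*Proof.* We may assume $\mu^2\ll y\ll\mu^{-2}$. We have $|\Gamma|\le Y\asymp Dy/T^2$ and, by (6), $|{\rm disc}\,F|\le Z\asymp D^4(y/T^2)^6$. Note that $Y^5Z^{1/2}\asymp T^{40}e^{-7}y^8$.

By 6.2 we may assume $e/\mu\le T^{1/100}$. Then $Z\gg T^{19.8}$, so 6.2 also disposes of the algebras with $|\Delta_k|\le T^{19}$. These include the ones that are not fields, since $F$ has coefficients $O(T^{5.03})$.

**Step 1.** *Factorization of the index.* Write $I=I_0I_1I_2I_3I'$. Here $I'$ is the part at the small primes, at the primes dividing $\Delta_k$, and at those with $p^2\mid I$. At any other prime of $I$, two points meet as in 6.1 iii). We put $p$:

- in $I_0$, if these points are $\pi_1$ and $\pi_2$;
- in $I_i$, for $i=1,2$, if they are $\pi_i$ and a point of $k$;
- in $I_3$, if both belong to $k$.

There is one local orbit of the first type. There are $r_p$ of each other type, where $r_p$ is the number of primes of degree one above $p$. For ramified $p$ put $r_p=1$.

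For $i=1,2$, the determinant of $\Gamma/\pi_i\to\wedge^2(V/U_i)$ is a non-zero integer of size $O(PY)$. It vanishes modulo $p$ when $\Sigma_\Gamma$ is not reduced at $\pi_i$ modulo $p$. At a prime of $I_3$, two roots of $F$ meet. Hence
$$I_0I_1\ll PY,\qquad I_0I_2\ll PY,\qquad I_3^2|\Delta_k|\le Z.\tag{7}$$

**Step 2.** *Sums over cubic fields.* Let $X\ge T^{19}$ and $|\Delta_k|\le X$. Put
$$\mathfrak S(k)=\max_{x\le X^{10}}\exp\sum_{p\le x}\frac{r_p-1}p,\qquad\mathfrak B(k)=\sum_{I'}\frac{a(I')}{I'^{\,0.95}}.$$
By the Halberstam–Richert bound [12], the sum of $\prod_{p\mid n}r_p$ over squarefree $n\le x$ is $\ll x\,\mathfrak S(k)$ for $x\le X^{10}$. By 6.1 ii), $\mathfrak B(k)\ll\prod_{p\mid\Delta_k}(1+O(p^{-1/8}))$. We claim that all moments of $\mathfrak S$ and $\mathfrak B$ over these fields are bounded.

Cubic fields with prescribed splitting at the primes dividing $n$ are counted by the product of the local densities, with error $O(X^{5/6}n^{O(1)})$ ([21]). In these densities, ramification has probability $O(1/p)$ and $r_p$ has mean $1+O(1/p)$. For $\mathfrak B$, expand the product over divisors $n$ of $\Delta_k$. Use this count for $n\le X^c$, with $c$ small, and the divisor bound for larger $n$.

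For $\mathfrak S$, divide the primes into blocks $(y_j,y_j^2]$ with $y_j=2^{2^j}$. Each block contributes $O(1)$ to the exponent, and only $O(1)$ blocks lie above $X^c$. Below $X^c$, the contribution of a block has second moment $O(1/y_j)$. So it exceeds $j^{-2}$ with probability $O(j^4/y_j)$. If $j$ is the last block where this happens, then $\mathfrak S\le\exp O(j)$. The claim follows.

**Step 3.** *Summation.* Put $|\Delta_k|$ and the five factors of $I$ in dyadic ranges. By Step 2 there are $\ll|\Delta_k|\,I\,I'^{-0.05}$ orbits. With $\rho=Y^5/(I|\Delta_k|^{1/2})\gg1$, they contribute, by 6.1 i),
$$\ll Y^5|\Delta_k|^{1/2}I'^{-0.05}\rho^{2t-1}.$$
The last inequality in (7) gives
$$I_0I_1I_2\gg\frac{Y^5}{\rho I'Z^{1/2}}\asymp\frac{(PY)^2}{e\rho I'}.$$
With the other two, this yields $I_0\ll e\rho I'$ and $PY/(e\rho I')\ll I_1,I_2\ll PY$. So, for given ranges of $\Delta_k$, $I'$ and $\rho$, only $O(\log^3(2+e\rho I'))$ ranges occur for the other factors. The total is $\ll Y^5Z^{1/2}\log^3(2+e)$. ⋄

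For lattices that are not étale a rough count is enough.

**Proposition 6.5.** *Let $\delta>0$ and $\mu\le1$. Consider the pairs with $U_1,U_2$ balanced and $\Theta\le T^\delta$ for which there are a generic $A$ and a non-étale $\Gamma$ such that:*

- *$\Pi\subset\Gamma\subset\Lambda_A$;*
- *$\Gamma/\Pi$ contains a non-tangent vector and has a basis of length $\ll\mu/T$.*

*Their mass is $\ll T^{O(\delta)-2/5}\mu^8$.*

*Proof.* We write $\lesssim$ for inequalities up to a factor $T^{O(\delta)}$. The index $d=[W:U_1\oplus U_2]$ and the inverses of the angles between $U_1$ and $U_2$ are $\lesssim1$. Identify each $U_i$ with $\mathbb Z^2$ by a reduced basis, and multiply all bivectors by $d^2$, so that $b$ and $C$ become integral.

The component $w$ of $v_5$ along $W_{\mathbb R}$ may be taken uniform in $\mathbb R^4/\mathbb Z^4$. A vector of length $\ll\mu/T$ satisfies
$$|b|\lesssim B:=T^5\mu,\qquad|C+b\wedge w|\lesssim\theta:=T^{-5}\mu.\tag{8}$$
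On $\Gamma/\Pi=\mathbb Z^2$, the maps $\xi\mapsto b_i$ are non-zero integral matrices $\beta_i$. By 5.1 ii), $F_0=C\wedge b_1\wedge b_2$ is a non-zero integral binary cubic. Its coefficients are $\lesssim R:=B^2\theta=B\mu^2$.

If both $\beta_i$ are invertible, each root of $F_0$ gives a point of $\Sigma_\Gamma$. As $\Gamma$ is not étale, up to symmetry there are two cases:

(a) both $\beta_i$ are invertible, and $F_0=l^2l'$ with $l$ a primitive linear form;

(b) $\beta_1=v\otimes l$ with $v$ primitive, and $l$ divides $F_0$.

Let $z(\beta)$ be the norm of the primitive part of $\beta$ if $\beta$ is invertible, and put $z(v\otimes l)=|v|$.

**Step 1.** *The measure for given $\beta_1,\beta_2,F_0$.* Let $\beta$ be a primitive invertible matrix. The contents of the vectors $\beta(1,n)$ divide $\det\beta$, and the contents for $n$ and $n'$ have common divisors dividing $n-n'$. So, after a bounded change of basis of $\Gamma/\Pi$, the first basis vector $\xi$ has each $b_i$ equal to a non-zero multiple of a primitive $v_i$ with $|v_i|\gtrsim z(\beta_i)$.

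The value $F_0(\xi)$ confines $C$ to a coset of a lattice of rank three and covolume $|v_1||v_2|$. As in 5.2, the set of $w$ for which (8) can hold for $\xi$ has measure $\lesssim\theta^3/(z(\beta_1)z(\beta_2))$.

This set is invariant under the circle in the direction of $b$. Let $b^0$ be the primitive part of $b$, and let $b'$ belong to the second basis vector. Along the circle, $b'\wedge w$ moves by real multiples of the integral matrix $b'\wedge b^0$. This matrix is non-zero, by 5.1 i) and because $\xi$ is not tangent. So the second vector contributes a factor $\lesssim\theta$. In case (b) the matrix has the factor $v$, and the contribution improves to $\theta(\theta+1/|v|)\lesssim\theta/|v|$.

**Step 2.** *For given $F_0$, the sum of $1/z(\beta_i)$ over the possible $\beta_i$ is $\lesssim B$.* For singular matrices this is clear, since $l\mid F_0$.

An invertible matrix is $n\beta$, where $n\mid F_0$ and $\beta$ is primitive, of determinant $\pm q$ say. The row lattice of $\beta$ corresponds to a root of $F_0/n$ in $\mathbb P^1(\mathbb Z/q)$, and it has $\ll z^2/q$ bases of size $z$. A primitive cubic has $O(p^{j-\lceil j/3\rceil})$ roots modulo $p^j$. So the sum over $q$ of the number of roots divided by $q$ is $\lesssim1$. Thus there are $\lesssim z^2$ matrices with $z(\beta)\asymp z$, which suffices.

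**Step 3.** *Conclusion.* Suppose $|l|\ge h$. In case (a) there are $\lesssim R^2/h^2$ forms $F_0$, and the total measure is $\lesssim\theta^4B^2R^2/h^2=\mu^{12}/h^2$. In case (b) there are $\lesssim R^3/h$ forms and $\sum_v|v|^{-2}\lesssim1$, so the total is $\lesssim\theta^4BR^3/h=\mu^{14}/h$.

If $\mu\le T^{-1/10}$, take $h=1$ and we are done. Otherwise take $h=T^{1/2}$. It remains to treat $|l|<h$. Then the zero of $l$ is a secant or tangent vector of length $\ll h/T$. By 6.3, the secant case has mass $\lesssim T^{-5/2}$.

In the tangent case there are $\lesssim(T^5h)^2$ choices of $b$. By 5.1 i), $C\notin b\wedge W_{\mathbb Q}$. So the argument of 5.2 gives measure $\lesssim(T^{-5}h)^4$ for each $b$, and $\lesssim T^{-7}$ in all. Both bounds are smaller than $\mu^8/T$. ⋄

## 7. Proof of the Key-lemma

Let $c$ be a small constant and let $j$ be the number of $\mu_i$ below $c$. Let $\xi_1,\dots,\xi_j$ be vectors realizing these minima. As in 3.1, they lie in $\Lambda_A/\Pi$. Since $|\Lambda_A|\gg T^4$ and $D\ll T^8$, we have $j\le3$. If $j\ge1$, then $\xi_1$ is ordinary or secant by 5.1.

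Put $e,\mu_1,\dots,\mu_j$ in dyadic ranges. By (A1) there are $(\log T)^{O(1)}$ of them. By (3), the mean number of triples in one range, divided by $T^{40}$, is at most a constant times
$$\mathcal E=e^4(\mu_1\cdots\mu_j)^{-4}\times(\text{mass of the pairs that occur}).$$
For $j=0$, 4.1 gives $\mathcal E\ll1/e$. For $j\ge1$ it is enough to prove that, for some $\eta>0$,
$$\mathcal E\ll(\mu_1/e)^\eta+T^{-\eta}.\tag{9}$$
By 4.1, 5.2 and 6.3, the mass is
$$\ll e^{-6}\mu_1^8\ \ \text{ if $\xi_1$ is ordinary},\qquad\ll e^{-5}T^{-5+\varepsilon}\mu_1^5\ \ \text{ if $\xi_1$ is secant}.\tag{10}$$

**Case $j=1$.** Here (9) follows at once from (10).

**Case $j=2$.** Let $\Gamma$ be the saturation of $\langle\Pi,\xi_1,\xi_2\rangle$. If it is étale, 6.4 gives $\mathcal E\ll(e/\mu_1)^\varepsilon e^{-3}(\mu_1\mu_2)^4$.

Suppose that it is not. By 5.1 ii), $\Gamma/\Pi$ contains an ordinary vector of length $\ll\mu_2/T$. So $\mu_2^3\gg T^{-5}$ by (5), and in both cases (10) gives $\mathcal E\ll T^\varepsilon\mu_1/\mu_2$. We may therefore assume $\mu_2\le T^\delta\mu_1$, with $\delta>0$ small.

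By 4.1, the pairs in our range with $\Theta\ge T^{50\delta}$ have mass
$$\ll\min(e^{-5},T^{-25\delta})\le e^{-4}T^{-5\delta}.$$
Applying 5.2 to the ordinary vector, they contribute $\mathcal E\ll T^{-5\delta}(\mu_2/\mu_1)^4\le T^{-\delta}$.

For the remaining pairs $e\ll T^{50\delta}$, and 6.5 gives $\mathcal E\ll T^{O(\delta)-2/5}$.

**Case $j=3$.** Let $\Lambda$ be the annihilator of $\langle\Pi,\xi_1,\xi_2,\xi_3\rangle$. It has rank five, contains the $a_i$, and has covolume $\asymp T^5\mu_1\mu_2\mu_3/e$. By (A3), $\mu_1\mu_2\mu_3\gg T^{-2}$. If $\xi_1$ is secant, (10) then gives
$$\mathcal E\ll T^{-5+\varepsilon}(\mu_1\mu_2\mu_3)^{5/3-4}\ll T^{-1/3+\varepsilon}.$$

Suppose that $\xi_1$ is ordinary. The hyperplane section of $S_A$ defined by $\Lambda$ is reduced by 0.2, and smooth at $\pi_1$ and $\pi_2$ by 2.3. The line $\mathbb P(\Pi)$ meets it in these two reduced points only. By Bertini's theorem, a general $\mathbb P^3$ through this line inside the span of the curve is étale.

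Let $\Xi$ be the saturation of $\langle\xi_1,\xi_2,\xi_3\rangle$ in $L/\Pi$. Take the kernels of the primitive vectors of $\Xi^*$ of length $O(T/\mu_1)$. Outside the hypersurface $\Delta=0$, they give $\gg\mu_2\mu_3/\mu_1^2$ étale lattices $\Gamma$ with $|\Gamma/\Pi|\ll\mu_2\mu_3/T^2$. These satisfy the hypothesis of 6.4 with $\mu=\mu_1$. So the mass is
$$\ll(e/\mu_1)^\varepsilon e^{-7}\mu_1^2(\mu_2\mu_3)^7.$$
Take the geometric mean of this bound and (10), with weights $3/5$ and $2/5$. We obtain
$$\mathcal E\ll(e/\mu_1)^\varepsilon e^{-2}\mu_1^{2/5}(\mu_2\mu_3)^{1/5}.$$
This proves (9), and with it 4.4 and 4.3. ⋄

## 8. Proof of the Main Theorem

Let $\mathcal K_0\subset\mathcal V(\mathbb R)\setminus\{\Delta=0\}$ be compact. Let $\Omega$ be a small compact neighbourhood of the identity in ${\rm SL}_5(\mathbb R)$. Choose $\mathcal K$ and $\varphi$ so that $\varphi=1$ on $\Omega\mathcal K_0$.

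An integral $A\in T\mathcal K_0$ is in the window for all the lattices $V=\gamma\mathbb Z^5$ with $\gamma\in\Omega$. These lattices have a fixed positive measure, and they change heights and minima by bounded factors. So 3.1 and 4.3 apply to the standard lattice. Given $\varepsilon$, there is $C$ such that, for large $T$, all but $\varepsilon T^{40}$ of the generic integral $A\in T\mathcal K_0$ have the following properties:

- $S_A$ has no rational point of height below $T^4/C$;
- $S_A$ has a rational point of height at most $CT^4$ whose plane is $C$-balanced.

Almost all integral $A$ are generic, and $\mathcal K_0$ can fill up almost all of the unit box. This proves the second theorem of the Introduction.

Finally put $X=T^{40}$. By 0.1, we can choose $\mathcal K_0$ so that all but a proportion $\varepsilon$ of the quintic fields with $|\Delta_K|<X$ have $\mathcal O_K=R_A$ for a generic integral $A\in T\mathcal K_0$. For these fields $|\Delta_K|\asymp T^{40}$, and distinct fields have distinct $A$.

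After discarding a further proportion $O(\varepsilon)$, both properties above hold. The first gives $M(K)\gg T^{10}$, by 1.3 ii). The second gives $M(K)\ll T^{10}$, by 1.3 i). Hence $M(K)\asymp|\Delta_K|^{1/4}$. ⋄
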